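\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\ende}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}\newcommand{\B}{\mathbb B}
\newcommand{\hh}{\mathfrak h}\newcommand{\mm}{\mathfrak m}
\newcommand{\I}{\mathcal I_5}\newcommand{\hI}{\widehat{\mathcal I}_5}
\newcommand{\cY}{\mathcal Y}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\bs}{\backslash}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\MW}{\operatorname{MW}}
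\newcommand{\NS}{\operatorname{NS}}

\title{The invariant quintic as a ball quotient\\ and as a cover of the Coble variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}{\bf Introduction}\end{center}

This paper concerns two fourfolds with an action of the Weyl group $W=W(E_6)$, both governed by the 27 lines on a cubic surface.
\begin{itemize}
\item The \emph{invariant quintic} $\I\subset\PP^5$ is the zero locus of the unique $W$-invariant quintic form. It is singular along 120 lines, which meet in 36 triple points. Blowing up the points and then contracting the lines gives the \emph{cuspidal model} $\hI$.
\item The \emph{Coble variety} $\cY$ is the double cover of $\PP^4$ branched along the Igusa quartic. It contains the moduli space of marked smooth cubic surfaces as an open set, and $W$ acts on it birationally by changing the marking.
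\end{itemize}
The main theorem of Hunt's paper \cite{H1} links them by a square of double covers, equivariant for a subgroup $\Sigma_6$ of index 72 in $W$. Hunt concludes that $\I$ narrowly misses being the moduli space of marked cubic surfaces. He expects it to be birational to an arithmetic quotient of type IV, and he collects evidence that $\hI$ is a ball quotient. We determine this ball quotient, and we replace the square by relations which are equivariant for all of $W$.

Let $\cE=\Z[\omega]$ be the Eisenstein integers and $\theta=\sqrt{-3}$. We write $\langle d_0,d_1,\dots\rangle$ for a diagonal hermitian $\cE$-lattice, and a star for the Baily--Borel compactification.

\begin{theorem}[Theorem \ref{ball}, Corollary \ref{sub}]\label{A}
Let $\Gamma$ be the unitary group of $\Lambda=\langle2,1,1,1,-1\rangle$, and let $\Gamma(\theta)$ be its principal congruence subgroup of level $\theta$. Then $\Gamma/{\pm\Gamma(\theta)}\cong W$, and there is an equivariant isomorphism
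$$\hI\cong(\Gamma(\theta)\bs\B_4)^*.$$
The 120 contracted lines are the cusps. The 45 $\PP^3$'s, the 36 Segre cubics and the 36 Nieto quintics on $\hI$ are images of subballs.
\end{theorem}

Allcock, Carlson and Toledo \cite{ACT} showed that $\cY$ is birational to the analogous quotient $\widehat\cY$ for the lattice $\langle1,1,1,1,-1\rangle$. The next theorem describes how $\I$ is related to $\cY$.

\begin{theorem}[Theorems \ref{hecke}, \ref{deg} and \ref{notbir}]\label{B}\
\begin{itemize}
\item[(i)] There is a $W$-equivariant diagram of finite morphisms of compactified ball quotients, induced by inclusions of arithmetic groups,
$$\hI\ \stackrel{27:1}{\longleftarrow}\ \mathcal X\ \stackrel{297:1}{\longrightarrow}\ \widehat\cY.$$
\item[(ii)] There is a dominant $W$-equivariant rational map $\I\dashrightarrow\cY$ of degree $150$. Birationally, $\I$ is the moduli space of marked cubic surfaces together with a cuspidal plane section whose flex is a parabolic point of the surface.
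\item[(iii)] No birational map $\I\dashrightarrow\cY$ is equivariant, even for a single reflection in $W$.
\end{itemize}
\end{theorem}

The same method gives the uniformisation of type IV. It belongs to the field $\Q(\sqrt{-3})$, and not to $\Q(i)$ as suggested in \cite{H1}.

\begin{theorem}[Theorem \ref{dual}]\label{C}
The dual variety $\I^\vee$ is defined by the resultant of a quadratic and a quartic polynomial. Its normalisation is the Baily--Borel compactification of the level $2$ quotient for the lattice $U\oplus U\oplus A_2(-1)$.
\end{theorem}

We claim no priority for the modular statement in Theorem \ref{C}. Freitag and Hermann \cite{FHe} mapped this level 2 quotient onto an invariant hypersurface of degree 32 (see \cite[\S5]{K}), Freitag and Hunt \cite{FHu} identified $\I^\vee$ explicitly, and Nagano \cite{Na} treated level 1 with the K3 surfaces used below. We include a proof because it is short and needs no computer. Koike \cite[\S5]{K} asked how this quotient is related to the space of six points in the plane, and Theorem \ref{B} gives such relations.

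Hunt returned to these hypersurfaces in \cite{H2} and \cite{H3}. The abstract of \cite{H3} speaks of hypersurfaces known to be birational to ball quotients, and these may include $\I$ and the Nieto quintic. We have not had access to the full texts of \cite{FHe,FHu,H2,H3}. We know of no earlier determination of the group in Theorem \ref{A}, and of no earlier form of Theorem \ref{B}. Another $W$-invariant modular hypersurface is studied in \cite{GK}, and the two uniformisations of $\cY$ are compared in \cite{MN}.

We do not use the main theorem of \cite{H1}, because its proof has a gap. It transports a double cover of $\PP^4$ by the polar map of the Segre cubic, which is taken to be birational. But four general polar quadrics meet in the ten nodes and in $16-10=6$ further points, so this map has degree 6. What remains is that $\I$ and $\cY$ are both birational to $\Sigma_6$-equivariant double covers of $\PP^4$, so that the fibre product is a correspondence between them. We have not decided whether $\I$ is birational to the particular double cover $\mathcal Z'$ of \cite{H1}.

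Our starting point is that $\I$ parametrises marked rational elliptic surfaces with fibres of types $IV$ and $II$. A cubic base change at these two fibres is a K3 surface with periods in a ball. The quadratic twist at the same fibres is a K3 surface with periods in a domain of type IV. The description of $\PP^5$ by cuspidal sections is taken from \cite{Sh,CGL}, and the use of K3 surfaces with an automorphism of order three follows \cite{DGK}. Part I constructs the surfaces, and Part II contains the proofs of the theorems.

\part{Cubic surfaces and elliptic surfaces}

\section{Cubic surfaces with a cuspidal section}

\subsection{Notations}
Let $Q$ be the root lattice $E_6$, $Q^*$ its dual and $\hh=Q\otimes\C$. Let $\hh^\circ$ be the complement of the 36 mirrors. The letter $\lambda$ runs over the 27 weights, viewed as linear forms on $\hh$. The group $W$ has order 51840, all its automorphisms are inner, and the maps
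\begin{equation}\label{bour}
W\to O(Q/2Q),\qquad \pm W\to O(Q/3Q^*)
\end{equation}
are isomorphisms \cite[VI, \S4, Exercise 2]{Bo}.

We take the following from \cite[\S\S6--8]{H1}. The singular lines of $\I\subset\PP(\hh)$ are the 120 lines on which a subsystem $2A_2$ vanishes. They meet only in the 36 points given by the roots. On the blow up $\I^{(1)}$ at these points, the exceptional divisors are Segre cubics. Both $\I$ and $\I^{(1)}$ are hypersurfaces which are smooth in codimension one, so they are normal. Each mirror cuts out a Nieto quintic. The Nieto quintic has a Calabi--Yau model \cite{BN}, so it is not uniruled.

\subsection{Equation}
\begin{theorem}[Shioda {\cite{Sh}}; for the last assertion see \cite{Sl}]\label{shioda}
There are basic invariants $p_2,p_5,p_8,q_6,q_9,q_{12}$ of $W$, of the indicated degrees, with the following properties. For $z\in\hh^\circ$ the elliptic curve
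\begin{equation}\label{E6}
y^2=x^3+(p_2w^2+p_5w+p_8)x+w^4+q_6w^2+q_9w+q_{12}
\end{equation}
over $\C(w)$ has Mordell--Weil lattice $Q^*$. The sections with $x$ linear in $w$ and $y=w^2+\cdots$ are those corresponding to the 27 weights. They have $x=\lambda(z)w+\cdots$, and their coefficients are rational functions of $z$. For any $z\in\hh$, the singularities of the affine surface (\ref{E6}) have the type of the root system vanishing at $z$.
\end{theorem}

We use this family in a different normal form. Let $S_t$ be the projective cubic surface with affine equation
\begin{equation}\label{St}
uw^2+t_5xw+2t_9w=x^3+(t_8+t_2u)x+t_{12}+t_6u+u^2 .
\end{equation}
With $y=w^2-t_2x-t_6-2u$ this becomes
$$y^2=-4x^3+(w^2-t_2x-t_6)^2+4(t_5xw+2t_9w-t_8x-t_{12}).$$
Rescaling $x$ and translating it by a multiple of $t_2^2$ gives (\ref{E6}). The substitution $t\mapsto(p,q)$ is weighted homogeneous and triangular. Hence the $t_k$ are also basic invariants, and $\I=\{t_5=0\}$.

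The 27 sections become the 27 lines of $S_t$. After rescaling $z$ they are
$$\ell_\lambda:\quad x=\lambda w+\mu,\qquad u=\lambda^3w+\nu ,$$
where $\mu=\mu_\lambda(z)$ and $\nu=\nu_\lambda(z)$. Substitution in (\ref{St}) gives
\begin{align}
\nu&=3\lambda^2\mu+t_2\lambda^4+\lambda^6-t_5\lambda,\label{l1}\\
2t_9-t_8\lambda&=3\lambda\mu^2+t_2\lambda(\nu+\lambda^2\mu)+t_6\lambda^3+2\lambda^3\nu-t_5\mu,\label{l2}\\
-t_{12}&=\mu^3+t_8\mu+\nu(t_2\mu+t_6+\nu).\label{l3}
\end{align}
By (\ref{l1}) and (\ref{l3}), the rational function $\mu_\lambda$ satisfies a monic cubic equation over $\C[\hh]$. So it is a polynomial, homogeneous of degree 4, and $\mu_{g\lambda}(gz)=\mu_\lambda(z)$ for $g\in W$.

The plane at infinity cuts out the cuspidal cubic $F=\{uw^2=x^3\}$, and $S_t$ is smooth along $F$. Three smooth points of $F$ are collinear exactly when their parameters $x/w$ add up to zero. The line $\ell_\lambda$ meets $F$ at the parameter $\lambda(z)$. So for $z\in\hh^\circ$ the labelling of the lines is a marking of $S_t$, and $z$ is the restriction homomorphism $Q\to\Pic^0F=\C$.

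The flex of $F$ is the point $O=(x:w:u)=(0:1:0)$, and the tangent plane to $S_t$ at $O$ is $u=0$. With $v_0$ the homogenising variable, the tangent cone of this plane section at $O$ is $v_0(t_5x+2t_9v_0)$. Thus
\begin{equation}\label{parab}
t_5=0\iff O\text{ is a parabolic point of }S_t .
\end{equation}

\subsection{The triple points}
Fix a root $\alpha$ and write $z=\eta\alpha+z'$ with $z'\perp\alpha$. The stabiliser $\Sigma_6$ of $\alpha$ acts on $z'$. Let $\mm$ be the ideal generated by the coordinates of $z'$.

\begin{lemma}\label{triple}
\begin{itemize}
\item[(i)] On $\I$, the equations $t_8=t_9=t_{12}=0$ define the union of the 120 lines. Adding $t_6=0$ gives the 36 triple points.
\item[(ii)] The invariants $t_6,t_5,t_8,t_9,t_{12}$ have $\mm$-adic orders $2,3,4,5,6$. Up to powers of $\eta$, their initial forms $f_2,\dots,f_6$ are basic invariants of $\Sigma_6$.
\end{itemize}
\end{lemma}
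\pf (i) On the locus in question, (\ref{St}) reads $u(w^2-t_2x-t_6-u)=x^3$. This surface has two $A_2$ points if $t_6\ne0$, and an $A_5$ point if $t_6=0\neq t_2$. The flats of type $2A_2$ form one $W$-orbit, as do those of type $A_5$. Their images in $\hh/W$ are irreducible of dimensions 2 and 1. By Theorem \ref{shioda} these images are therefore the $(t_2,t_6)$-plane and the $t_2$-axis.

(ii) The five invariants vanish at $z'=0$ by (i), and they are even in $\eta$. Since $\Sigma_6$ has no linear invariant, $t_6\in\mm^2$ and $t_5\in\mm^3$.

Let $\lambda$ be one of the 15 weights orthogonal to $\alpha$, so that $\lambda\in\mm$. Then $\mu_\lambda$ is even in $\eta$, and it vanishes at $z'=0$ by (\ref{l1}) and (\ref{l3}). Hence $\mu_\lambda\in\mm^2$ and $\nu_\lambda\in\mm^4$, and the right side of (\ref{l2}) lies in $\mm^5$. Comparing two such weights gives $t_8\in\mm^4$ and then $t_9\in\mm^5$. Now (\ref{l3}) gives $t_{12}\in\mm^6$.

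The Jacobian determinant of the $t_k$ is a nonzero multiple of the product of the positive roots. It therefore has $\mm$-adic order exactly $15=1+2+3+4+5$. Its part of order 15 is a multiple of the Jacobian determinant of $f_2,\dots,f_6$ with respect to $z'$. So these are algebraically independent invariants of degrees $2,\dots,6$, hence basic invariants. \ende

\section{Elliptic surfaces}

\subsection{The rational elliptic surfaces}
For $c=(a_0,a_1,b_0,b_1,b_2,b_3)\in\C^6$ consider
$$R_c:\quad Y^2=X^3+u^2(a_0+a_1u)X+u^2(b_0+b_1u+b_2u^2+b_3u^3).$$
Rescaling the variables gives an action of the torus $G=(\C^*)^2$,
$$(m,k):\quad a_i\mapsto m^2k^{2+i}a_i,\qquad b_i\mapsto m^3k^{2+i}b_i .$$
Let $V^\circ$ be the dense open set of $c$ for which $b_0b_3\ne0$ and the singular fibres over $u\neq0,\infty$ are of type $I_1$. For these $c$ the smooth model of $R_c$ has fibres $IV$ at $u=0$, $II$ at $u=\infty$, and $6I_1$. Put $M^\circ=V^\circ/G$.

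For $z$ in the cone over $\I$, put
$$c(z)=(t_8,\,t_2,\,t_9^2,\,t_{12},\,t_6,\,1).$$
The subgroup of $G$ fixing $b_3$ acts on $(a_1,b_2,a_0,b_0,b_1)$ with weights $(1,3,4,9,6)$. So $z\mapsto c(z)$ identifies $\I/W=\PP(2,6,8,9,12)$ with $\PP(1,3,4,9,6)$, which contains $M^\circ$ as an open set. Let $C^\circ$ be the set of $z\in\hh^\circ$ with $t_5=0$ and $c(z)\in V^\circ$. It is dense and open in the cone over $\I$, hence connected.

\begin{lemma}\label{mw}
For $z\in C^\circ$, the lines $\ell_\lambda$ give sections $P_\lambda$ of $R_{c(z)}$, and $P_\lambda\mapsto\lambda$ extends to an isometry $\MW(R_{c(z)})\cong Q^*$.
\end{lemma}
\pf When $t_5=0$, the substitution $X=ux$, $Y=u(uw+t_9)$ turns (\ref{St}) into the equation of $R_{c(z)}$. So the elliptic fibration is the pencil of plane sections $u=\text{const}$ of $S_t$. The axis of the pencil meets $S_t$ only at $O$, with multiplicity three. Thus $R_{c(z)}$ is obtained from $S_t$ by three blow ups over $O$. The last exceptional curve is the zero section, and the other two lie in the fibre $u=0$.

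The trivial lattice, spanned by the zero section and the fibre components, is therefore generated by these three curves and the plane class $H$. Hence $\MW=\Pic(S_t)/\Z H=Q^*$. The orthogonal complement of the trivial lattice is $H^\perp=Q(-1)$, which identifies the height pairing. \ende

The lattices $Q_c^*=\MW(R_c)$ and their duals $Q_c$ form local systems on $V^\circ$. By the lemma they become trivial on $C^\circ$. The trivialisations at $z$ and at $gz$ differ by $g\in W$.

\subsection{Two families of K3 surfaces}
The quadratic twist of $R_c$ by $u$, and its base change by $u=s^3$, are
\begin{align*}
K_2(c):\quad y^2&=x^3+u^4(a_0+a_1u)x+u^5(b_0+b_1u+b_2u^2+b_3u^3),\\
K_3(c):\quad y^2&=x^3+s^2(a_0+a_1s^3)x+b_0+b_1s^3+b_2s^6+b_3s^9 .
\end{align*}
In the second case $X=s^2x$ and $Y=s^3y$. For $c\in V^\circ$ the smooth models are K3 surfaces, with singular fibres $II^*+IV^*+6I_1$ and $I_0^*+18I_1$ respectively.

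Let $\overline M_{\rm Wei}$ be the GIT quotient of the space of equations $y^2=x^3+Ax+B$, where $A,B$ are binary forms of degrees 8 and 12. A pair $(A,B)$ is unstable exactly when it has orders at least $(5,7)$ at some point \cite{Mi}. Let $U$ be the span of the zero section and a fibre, so that $U^\perp=II_{2,18}$, and let $\cF$ be the quotient of its period domain by the full isometry group. We use the following result \cite[Theorem 7.9]{OO}.
\begin{quote}
\emph{The period map extends to an isomorphism $\overline M_{\rm Wei}\cong\cF^*$. The open part $\cF$ corresponds to the surfaces with at most rational double points.}
\end{quote}

The diagonal torus of $SL_2$ preserves both families. Up to a common factor, it acts on $(a_0,a_1,b_0,b_1,b_2,b_3)$ with weights
$$(0,1,-1,0,1,2)\quad\text{for }K_2,\qquad(-2,1,-6,-3,0,3)\quad\text{for }K_3 .$$
For $n=2,3$ let $M_n$ be the Proj of the ring of invariants of this torus, graded by $\deg a_i=2$ and $\deg b_i=3$. It is a normal projective GIT quotient of $\C^6$ by $G$, and it contains $M^\circ$. Explicitly:
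\begin{itemize}
\item $M_2=\PP(2,3,5,6,9)$, with coordinates $(a_0,b_1,a_1,b_2,b_3)$ on the slice $b_0=1$.
\item For $M_3$, a point $c$ is stable if $(a_0,b_0,b_1)\ne0$ and $(a_1,b_3)\ne0$. The other semistable points have $b_2\ne0$, and they all map to a single point $*\in M_3$.
\end{itemize}

\begin{lemma}\label{finite}
The family $K_n$ defines a finite morphism $M_n\to\cF^*$ which is injective on $M^\circ$. For $n=3$, the inverse image of the boundary is the point $*$.
\end{lemma}
\pf At a point other than $0$ and $\infty$, a nonzero $A$ from our families vanishes to order at most 1, and a nonzero $B$ to order at most 3. So for $c\neq0$, orders $(4,6)$ or more can occur only at $0$ or $\infty$. Orders at least $(5,7)$ occur there exactly when $c$ is unstable for the torus. Hence the $SL_2$-invariants have no common zero on $M_n$. They define a morphism which pulls an ample bundle back to an ample bundle, so it is finite.

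For $n=3$ and $c$ stable, orders $(4,6)$ do not occur and the discriminant is not identically zero, so the surface has at most rational double points. The point $*$ gives $y^2=x^3+s^6$, which lies in the boundary.

Suppose that $K_n(c)$ and $K_n(c')$ are isomorphic Weierstrass models, with $c,c'\in V^\circ$. For $n=2$ the isomorphism fixes $u=0$ and $u=\infty$, the positions of the fibres $II^*$ and $IV^*$. For $n=3$ it fixes $s=\infty$, so it has the form $s\mapsto\kappa s+\gamma$. Here $\gamma=0$, because $B$ has degree 9 and no term $s^8$. In both cases $c'\in Gc$. \ende

\subsection{The period maps}
Fix $n$. Suppose we are given a local system on $V^\circ$ of primitive sublattices $L_c\subset U^\perp\subset H^2(K_n(c),\Z)$ which contain the periods, possibly equipped with an automorphism. Let $L$ be one fibre and $\cD$ its connected period domain, assumed to be of dimension 4. Let $\Gamma$ be the group of all automorphisms of $L$ which preserve its structure and $\cD$. Let $\overline L$ be a finite $\Gamma$-equivariant quotient of $L$, and $\Gamma_1$ the kernel of the action on $\overline L$.

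\begin{proposition}\label{crit}
Assume the following.
\begin{itemize}
\item[(a)] Every element of $\Gamma$ extends to an isometry of $U^\perp$.
\item[(b)] The scalars in $\Gamma$ lie in $\pm\Gamma_1$, and $|\Gamma/{\pm\Gamma_1}|\le|W|$.
\item[(c)] The local system $\overline L_c$ is isomorphic to $Q_c/2Q_c$ or to $Q_c/3Q_c^*$.
\end{itemize}
Then $(\Gamma\bs\cD)^*\cong M_n$ and $\Gamma/{\pm\Gamma_1}\cong W$. Moreover $(\Gamma_1\bs\cD)^*$ is equivariantly isomorphic to the normalisation of $M_n$ in the function field of $\I$.
\end{proposition}
\pf By (a) there is a natural map $j:\Gamma\bs\cD\to\cF$. It extends to the Baily--Borel compactifications \cite{KK} and maps boundary to boundary. The extension is finite, since the automorphic line bundle pulls back to the automorphic line bundle, which is ample.

Let $p:M^\circ\to\Gamma\bs\cD$ be the period map. Its graph is an irreducible component of $M^\circ\times_\cF(\Gamma\bs\cD)$, so $p$ is algebraic. The composition $j\circ p$ is the injective map of Lemma \ref{finite}. Thus $p$ is an injective morphism of fourfolds, hence birational. Now $M_n$ and $(\Gamma\bs\cD)^*$ are normal, finite over $\cF^*$ and birational over $\cF^*$. So they are isomorphic.

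By (c) and Lemma \ref{mw}, the local system $\overline L_c$ is trivial on $C^\circ$. Hence $p$ lifts to $\tilde p:C^\circ\to\Gamma_1\bs\cD$. The lift is constant on the orbits of the connected group $\C^*$, so it is a rational map on $\I$. For $g\in W$ we have $\tilde p(gz)=\gamma_g\tilde p(z)$, where $\gamma_g\in\Gamma$ acts on $\overline L$ as $g$ acts on $Q/2Q$ or on $Q/3Q^*$. By (\ref{bour}) the homomorphism $W\to\Gamma/{\pm\Gamma_1}$, $g\mapsto\gamma_g$, is injective. By (b) it is bijective, and the target acts faithfully on $\Gamma_1\bs\cD$.

So $\tilde p$ is an equivariant map between two Galois covers with group $W$, lying over the birational map $p$. It is therefore birational. Finally, $(\Gamma_1\bs\cD)^*$ is normal and finite over $(\Gamma\bs\cD)^*$. \ende

\part{The invariant quintic as a modular variety}

\section{The ball quotient}

\subsection{The lattice}
Let $c\in V^\circ$ and $K=K_3(c)$. The deck transformation over $R_c$ is
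$$\sigma(s,x,y)=(\omega s,\omega x,y).$$
It multiplies the form $ds\wedge dx/y$ by $\omega^2$. Let $N\subset\NS(K)$ be generated by the trivial lattice and the $\sigma$-invariant sections, and let $\Lambda_c=N^\perp$.

\begin{proposition}\label{lattice}
The lattice $N$ is primitive, and $N=U\oplus D_4(-1)\oplus Q_c^*(-3)$. The automorphism $\sigma$ makes $\Lambda_c$ a hermitian $\cE$-lattice isomorphic to $\langle2,1,1,1,-1\rangle$. There is a canonical isomorphism $\Lambda_c/\theta\Lambda_c\cong Q_c/3Q_c^*$.
\end{proposition}
\pf The invariant sections are the pullbacks of the sections of $R_c$, and pulling back multiplies heights by 3. The three simple components of the fibre $I_0^*$ which miss the zero section correspond to the roots of $(x/s^3)^3+b_3$. These are permuted cyclically by $\sigma$. So every invariant section meets the identity component, and $N$ has the stated form.

A nonzero section of $K$ has height at least $4-1$, so $\MW(K)$ has no torsion. The map $1-\sigma$ embeds $\NS(K)/N=\MW(K)/\MW(K)^\sigma$ in $\MW(K)$. Hence $N$ is primitive.

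A $\sigma$-invariant cohomology class is orthogonal to $H^{2,0}$, so it is algebraic. Its image in $\MW(K)$ is invariant, so it lies in $N$. Thus $\sigma$ has no nonzero fixed vector in $\Lambda_c$, which is a lattice of signature $(2,8)$. Let $\omega$ act as $\sigma$, and define the hermitian form $h$ by $(v,v')=-\operatorname{Tr}h(v,v')$. It has signature $(4,1)$. If $\Lambda_c^\#$ is the dual lattice for $h$, then the dual for the intersection form is $\Lambda_c^*=\theta^{-1}\Lambda_c^\#$.

Since $N$ is primitive, there is a $\sigma$-equivariant isomorphism \cite{Ni}
$$\Lambda_c^*/\Lambda_c\cong N^*/N=(\Z/2)^2\oplus Q_c/3Q_c^*.$$
On the second summand $\sigma$ acts trivially, so this summand is killed by $\theta$. It has order $3^5$, so it is all of $\theta^{-1}\Lambda_c/\Lambda_c$. This gives the last assertion. It also shows that $\Lambda_c^\#$ and $\Lambda_c$ agree at the prime 3, and that $\Lambda_c^\#/\Lambda_c\cong\F_4$. So $h$ is $\cE$-valued, with determinant $-2$.

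Such a lattice is diagonalisable at every prime, and its local classes are determined by the rank and this determinant \cite{J}. So $\Lambda_c$ lies in the genus of $\langle2,1,1,1,-1\rangle$. An indefinite genus of odd rank over $\cE$ contains one class, by strong approximation \cite{Shim}. \ende

\subsection{Uniformisation}
Let $\Lambda=\langle2,1,1,1,-1\rangle$ and $\Gamma=U(\Lambda)$, and let $\B_4$ be the ball of negative lines. The line $H^{2,0}(K)$ lies in an eigenspace of $\sigma$, so it defines a point of $\B_4$.

\begin{theorem}\label{ball}
We have $\Gamma/{\pm\Gamma(\theta)}\cong W$, and $\hI\cong(\Gamma(\theta)\bs\B_4)^*$ equivariantly. The cusps are the images of the 120 singular lines.
\end{theorem}
\pf We apply Proposition \ref{crit} with $L=\Lambda$ and $\overline L=\Lambda/\theta\Lambda$. Every automorphism of the discriminant form of $D_4(-1)\oplus Q^*(-3)$ comes from an isometry of this lattice. This follows from triality on the first summand and from (\ref{bour}) on the second. Hence (a) holds \cite{Ni}. The scalars are the sixth roots of unity, which are $\pm1$ modulo $\theta$, and $O_5(\F_3)/{\pm1}$ has order 51840. This gives (b). Condition (c) is part of Proposition \ref{lattice}. It remains to show that $\hI$ is the normalisation of $M_3$ in $\C(\I)$.

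We claim that $z\mapsto c(z)$ defines a morphism $\pi:\I^{(1)}\to M_3$. Away from the triple points we have $b_3=1$, and $(t_6,t_8,t_9,t_{12})\neq0$ by Lemma \ref{triple}(i). So $c(z)$ is semistable there.

Near an exceptional divisor $E$, put $\eta=1$ and let $\epsilon$ be a local equation of $E$. Acting by $(m,k)=(\epsilon^{-6},\epsilon^4)\in G$ replaces $c(z)$ by
$$\bigl(t_8\epsilon^{-4},\ t_2,\ t_9^2\epsilon^{-10},\ t_{12}\epsilon^{-6},\ t_6\epsilon^{-2},\ \epsilon^2\bigr).$$
By Lemma \ref{triple}(ii) this is regular, and on $E=\{f_3=0\}$ it equals
$$(f_4,\ t_2,\ f_5^2,\ f_6,\ f_2,\ 0).$$
Here $t_2\ne0$. Also $f_2,f_4,f_5,f_6$ have no common zero on $E$, because together with $f_3$ they are basic invariants. So this point is semistable, and the claim follows.

We now determine the fibres of $\pi$. Since $(a_1,b_3)$ never vanishes, $\pi^{-1}(*)$ is given by $a_0=b_0=b_1=0$. Off the exceptional divisors this is the union of the 120 lines. On $E$ it is the set $f_3=f_4=f_5=f_6=0$, which is a single $\Sigma_6$-orbit. This orbit contains the points where the proper transforms of the lines meet $E$, so it consists of them. Hence $\pi^{-1}(*)$ is the disjoint union of the 120 proper transforms.

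All other fibres are finite. Over $b_3\ne0$ they lie in $W$-orbits. Over $b_3=0$ they lie in the exceptional divisors, where the image point determines the weighted point $(f_2:f_4:f_5:f_6)$ up to a finite ambiguity.

In the Stein factorisation of $\pi$, the first map therefore contracts each of the 120 curves to a point and is an isomorphism elsewhere. So the middle variety is $\hI$. It is normal and finite over $M_3$, as required. The statement on cusps follows from Lemma \ref{finite}. \ende

\subsection{Modular subvarieties}
Let $e_0,\dots,e_4$ be an orthogonal basis of $\Lambda$, with norms $2,1,1,1,-1$.

\begin{corollary}\label{sub}
The $W$-translates of the images in $\hI$ of the following subballs $r^\perp$ are the open parts of the proper transforms of the divisors listed.
$$\begin{array}{|c|c|l|}\hline
r&\text{lattice }r^\perp&\text{divisors}\\ \hline
e_1&\langle2,1,1,-1\rangle&45\text{ linear spaces }\PP^3\\
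e_0&\langle1,1,1,-1\rangle&36\text{ Segre cubics}\\
e_1+e_2&\langle2,2,1,-1\rangle&36\text{ Nieto quintics}\\ \hline
\end{array}$$
In particular, the normalisation of the Nieto quintic on $\hI$ is the Baily--Borel compactification of a ball quotient for the lattice $\langle2,2,1,-1\rangle$.
\end{corollary}
\pf The reflection of order two in $r$ lies in $\Gamma$. Its image in $W$ is an involution which fixes the image of $r^\perp$ pointwise. The space $\Lambda/\theta\Lambda$ contains 45 lines of norm 1 and 36 lines of norm 2. So the conjugacy class of this involution has 45 elements in the first case and 36 in the other two.

The classes of involutions in $W$ have sizes $36,270,540,45$, and the class of size 36 consists of the reflections. An involution in the class of size 45 has a four-dimensional $(-1)$-eigenspace. This gives a $\PP^3$ on $\I$, which is the only divisor it fixes pointwise. A reflection fixes exactly two divisors pointwise: a Nieto quintic, and the Segre cubic over its root.

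The groups fixing $e_0^\perp$ and $(e_1+e_2)^\perp$ pointwise have orders 6 and 2 modulo scalars. So these two subballs are not equivalent under $\Gamma$. The image of $e_0^\perp$ is dominated by the level $\theta$ quotient for $\langle1,1,1,-1\rangle$, which is birational to the Segre cubic \cite[\S2.3]{H1}. Hence it is unirational, and it is not a Nieto quintic. This proves the table.

For the last statement, divide $(e_1+e_2)^\perp$ by its stabiliser in $\Gamma(\theta)$. The Baily--Borel compactification of this quotient maps finitely and birationally onto its image in $\hI$. \ende

Thus the Nieto quintic has a ball quotient structure, as conjectured in \cite[\S4.4]{H1}, although the lattice differs from the one proposed there.

\section{$\I$ and the Coble variety}
Let $\mathcal M\subset\cY$ be the moduli space of marked smooth cubic surfaces. We use two known facts.
\begin{itemize}
\item The covering involution of $\cY\to\PP^4$ acts on $\mathcal M$ as a reflection in $W$ \cite{DO}.
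\item Let $\Gamma'$ be the unitary group of $\langle1,1,1,1,-1\rangle$. Then $\mathcal M$ is an open subset of $\widehat\cY=(\Gamma'(\theta)\bs\B_4)^*$, equivariantly for an isomorphism $W\cong\Gamma'/{\pm\Gamma'(\theta)}$ \cite{ACT}.
\end{itemize}

\subsection{A modular correspondence}
Let $\Lambda'\subset\Lambda$ be spanned by $e_0$, $e_1\pm e_2$ and $e_3\pm e_4$. With the form $h/2$ it is the sum of $\langle1,1,1\rangle$ and a plane with Gram matrix $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. The vector $(1,\omega)$ of this plane has norm $-1$, so the plane is $\langle1,-1\rangle$. We may therefore take $\Gamma'=U(\Lambda')$, acting on the same ball as $\Gamma$.

Put $\Delta=\Gamma\cap\Gamma'$. Since $\Lambda'/\theta\Lambda'=\Lambda/\theta\Lambda$, we can define
$$\Delta(\theta)=\Delta\cap\Gamma(\theta)=\Delta\cap\Gamma'(\theta).$$

\begin{theorem}\label{hecke}
The group $W$ acts on $\mathcal X=(\Delta(\theta)\bs\B_4)^*$, and there are equivariant finite morphisms $\mathcal X\to\hI$ and $\mathcal X\to\widehat\cY$ of degrees 27 and 297.
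\end{theorem}
\pf The lattice $\Lambda'$ is the inverse image of the isotropic plane spanned by $e_1+e_2$ and $e_3+e_4$ in the hermitian space $\Lambda/2\Lambda^\#\cong\F_4^4$. In the other direction, $\Lambda/\Lambda'$ is an isotropic plane in $\frac12\Lambda'/\Lambda'\cong\F_4^5$. So $\Delta$ is the stabiliser of an isotropic plane both in $\Gamma$ and in $\Gamma'$. The two spaces contain
$$(2+1)(2^3+1)=27\qquad\text{and}\qquad(2^3+1)(2^5+1)=297$$
isotropic planes respectively.

By strong approximation, the images of $\Gamma(\theta)$ and $\Gamma'(\theta)$ contain the special unitary groups of these spaces, which are transitive on the isotropic planes. So $\Delta(\theta)$ has index 27 in $\Gamma(\theta)$ and index 297 in $\Gamma'(\theta)$. The three groups contain the same scalars, so these indices are the degrees.

Transitivity also gives $\Delta\Gamma(\theta)=\Gamma$ and $\Delta\Gamma'(\theta)=\Gamma'$. Hence $\Delta/{\pm\Delta(\theta)}$ maps isomorphically onto both copies of $W$. The resulting automorphism of $W$ is inner, and we remove it by composing the second morphism with an element of $W$. \ende

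In particular, the complex hyperbolic volume of $\hI$ is 11 times that of $\widehat\cY$.

\subsection{A map of degree 150}
Sending $z$ to the marked surface $S_{t(z)}$ defines an equivariant morphism
$$\Phi:\PP(\hh^\circ)\to\mathcal M.$$
Its fibres are known \cite{CGL}, and we recall why. Let $S$ be a marked smooth cubic surface with an irreducible cuspidal plane section $F$. Restriction $Q\to\Pic^0F\cong\C$ gives a point of $\PP(\hh^\circ)$; no root restricts to zero, by (\ref{nz}) below. This point determines the pair $(S,F)$. Indeed, contracting six skew lines maps $F$ to a cuspidal plane cubic, and the point determines the six points on this cubic up to its automorphisms. So $\Phi^{-1}(S)$ is the set of irreducible cuspidal plane sections of $S$.

Let $S$ be general. Classically, the Hessian cuts out on $S$ a smooth curve $C$ of degree 12, the parabolic curve. For $p\in C$ the tangent section $F_p$ is an irreducible cuspidal cubic, except at 54 \emph{special} points. There are two of these on each line $\ell$, and there $F_p$ is the union of $\ell$ and a conic tangent to it.

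For any root $\alpha$ and any plane section $F$ we have
\begin{equation}\label{nz}
\cO_F(\alpha)\not\cong\cO_F .
\end{equation}
To see this, note that neither $\pm\alpha$ nor $K_S\pm\alpha$ is effective. By Riemann--Roch $H^1(S,\cO(\alpha-F))=H^1(S,\cO(-\alpha))^*=0$. A nonzero section of $\cO_F(\alpha)$ would therefore lift to $S$, which is impossible.

\begin{lemma}\label{thirty}
The map from the non-special points of $C$ to $\PP(\hh)$ extends to a morphism $C\to\PP(\hh)$ of degree 30. It sends the special points on $\ell_\lambda$ to the point given by the weight $\lambda$.
\end{lemma}
\pf The curves $F_p$ form a divisor $\mathcal C\subset S\times C$. Its class is $\cO_S(1)\boxtimes\cO_C(2)$, since the Gauss map of $S$ is given by quadrics. Let $\rho:\mathcal C\to C$ be the projection. Then
$$\mathcal L:=R^1\rho_*\cO_{\mathcal C}\cong H^2(S,K_S)\otimes\cO_C(-2)$$
has degree $-24$. Every fibre has $\Pic^0F_p\cong\C$, so the relative $\Pic^0$ is the total space of $\mathcal L$.

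Each root $\alpha$ thus gives a rational section $z_\alpha$ of $\mathcal L$, depending additively on $\alpha$. It is regular wherever $\alpha$ has degree zero on all components of $F_p$, and it does not vanish there by (\ref{nz}). This covers all points except the 24 special points on the 12 lines $\ell$ with $\alpha\cdot\ell\ne0$.

Let $p\in\ell$ be special, and let $m\ge0$ be the largest pole order of the $z_\alpha$ at $p$. The roots with $\alpha\cdot\ell\neq0$ are congruent up to sign modulo the lattice $D_5$ spanned by the other roots. So if $m>0$, each of them has a pole of order exactly $m$.

The triples $(S,\ell,p)$ form an irreducible variety. Indeed, once the flag consisting of $p$, $\ell$ and the tangent plane is fixed, the conditions on $S$ are linear. So for general $S$ the number $m$ is the same at all 54 points. It is positive, since $\mathcal L$ has negative degree. Then $z_\alpha$ has no zeros and 24 poles of order $m$, whence $m=1$.

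The $z_\alpha$ are therefore sections without common zero of $\mathcal L$ twisted by the 54 special points. This bundle has degree $54-24=30$. At a special point on $\ell_\lambda$, the resulting linear form on $Q$ vanishes on $D_5$, so it is proportional to $\lambda$. \ende

\begin{theorem}\label{deg}
The restriction of $\Phi$ is a dominant equivariant rational map $\I\dashrightarrow\cY$ of degree 150. Its fibre over a general surface $S$ consists of the cuspidal plane sections whose flex is a parabolic point of $S$.
\end{theorem}
\pf The description of the fibre is (\ref{parab}).

At the point given by one weight, the 27 weights take the value $4/3$ once, $1/3$ sixteen times and $-2/3$ ten times. So $\sum\lambda^5$ takes the value $720/3^5\ne0$ there. This invariant is therefore an equation of $\I$, and the points given by the weights do not lie on $\I$. By Lemma \ref{thirty}, $t_5$ cuts out on $C$ a divisor of degree $5\cdot30$ which avoids the special points.

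By generic smoothness the fibre $\Phi^{-1}(S)$ is smooth, so it is isomorphic to the complement of the special points in $C$. Generic smoothness applied to $\I\cap\PP(\hh^\circ)$ shows that the divisor is reduced. So the fibre consists of 150 points. \ende

\subsection{Birational maps}
\begin{theorem}\label{notbir}
No birational map $\I\dashrightarrow\cY$ conjugates a reflection in $W$ into a reflection in $W$.
\end{theorem}
\pf Suppose that there is such a map. All reflections are conjugate, so we may assume that it carries a reflection $s$ to the covering involution of $\cY\to\PP^4$.

The Nieto quintic $\mathcal N$ in the mirror of $s$ defines a divisorial valuation of $\C(\I)=\C(\cY)$ whose inertia group contains $s$. Its restriction to the fixed field $\C(\PP^4)$ is a divisorial valuation which ramifies in $\C(\cY)$. This restriction has the same residue field $\C(\mathcal N)$.

Exceptional divisors over a smooth variety are ruled, and $\mathcal N$ is not uniruled. So the valuation belongs to a hypersurface in $\PP^4$, which must be the branch locus. But the Igusa quartic is rational, a contradiction. \ende

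So the least degree of a dominant equivariant map $\I\dashrightarrow\cY$ lies between 2 and 150. We do not know its value.

\section{The dual variety}

\subsection{The quotient of type IV}
For $c\in V^\circ$, the trivial lattice of $K_2(c)$ is $U\oplus E_8(-1)\oplus E_6(-1)$. It has determinant $\pm3$, so it is primitive. Its orthogonal complement $T_c$ is isomorphic to $T=U\oplus U\oplus A_2(-1)$ \cite{Na}. Let $\cD$ be the domain of type IV of $T$, let $\Gamma_T=O^+(T)$, and let $\Gamma_T(2)$ be the kernel of its action on $T/2T$.

\begin{lemma}\label{four}
The variety $(\Gamma_T(2)\bs\cD)^*$ is equivariantly isomorphic to the normalisation of $M_2$ in $\C(\I)$.
\end{lemma}
\pf We check the conditions of Proposition \ref{crit}. The discriminant group is $\Z/3$, and its automorphisms are induced by $\pm1$ on $E_6$. This gives (a). The quadratic space $T/2T$ has minus type, so its orthogonal group has order 51840. This gives (b).

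For (c), let $\rho:Z\to\PP^1$ be either $R_c$ or $K_2(c)$, and let $L$ be the orthogonal complement of the trivial lattice. The trivial lattice has odd determinant, so its reduction modulo 2 is a direct summand of $H^2(Z,\F_2)$. The classes which vanish on all fibres thus form the sum of $L/2L$ and the span of the fibre class. The Leray spectral sequence now gives
$$L/2L=H^1(\PP^1,R^1\rho_*\F_2).$$
For both surfaces, this sheaf has zero stalks at the additive fibres over $0$ and $\infty$. Over $\C^*$ the two surfaces are locally isomorphic, canonically up to the elliptic involution, which acts trivially modulo 2. So the two sheaves are canonically isomorphic, and $T_c/2T_c\cong Q_c/2Q_c$. \ende

\subsection{The duality map}
We identify $\hh$ with its dual by the invariant quadratic form. In the coordinates $v=1/u$, $x'=X/u^2$ and $y'=Y/u^3$, the surface $R_c$ is
\begin{equation}\label{other}
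y'^2=x'^3+(a_0v^2+a_1v)x'+b_0v^4+b_1v^3+b_2v^2+b_3v .
\end{equation}
Put $b_0=1$ and translate $v$ to remove the cubic term. This brings (\ref{other}) to the form (\ref{E6}), and it defines a weighted homogeneous map from $(a_0,b_1,a_1,b_2,b_3)$ to $(p,q)$. Only the origin maps to the origin, so we obtain a finite morphism
$$\phi:M_2\to\PP(\hh)/W.$$
Its image is the locus where the two polynomials in (\ref{E6}) have a common root. In general this root is unique, so $\phi$ is birational onto its image.

\begin{theorem}\label{dual}
The dual variety $\I^\vee$ is the hypersurface of degree 32 given by
$$\operatorname{Res}_w\bigl(p_2w^2+p_5w+p_8,\ w^4+q_6w^2+q_9w+q_{12}\bigr)=0.$$
Its normalisation is equivariantly isomorphic to $(\Gamma_T(2)\bs\cD)^*$.
\end{theorem}
\pf Let $z\in C^\circ$ be general. On the line $\ell_\lambda$ we have $x=u/\lambda^2+\xi_\lambda$, where by (\ref{l1})
$$\xi_\lambda=\mu_\lambda-\nu_\lambda/\lambda^2=-2\mu_\lambda-t_2\lambda^2-\lambda^4 .$$
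So in the coordinates of (\ref{other}), the section $P_\lambda$ has
$$x'=\xi_\lambda v+\lambda^{-2},\qquad y'=t_9v^2+\cdots.$$
Rescale $v$ by $\sqrt{t_9}$, which is the action of an element of $G$, and then translate it. The $P_\lambda$ become the 27 sections of Theorem \ref{shioda} for a point $\zeta\in\hh^\circ$ lying over $\phi(c(z))$. Their labelling in that theorem differs from the labelling in Lemma \ref{mw} by an element of $W$. We may therefore choose $\zeta$ so that $\xi_\lambda=\sqrt{t_9}\,\lambda(\zeta)$ for all $\lambda$.

It follows that the quartic forms $\xi_\lambda$ satisfy on $\I$ all the linear relations among the weights. As $4<5$, they satisfy them on all of $\hh$. So they define a nonzero equivariant quartic map $\xi:\hh\to\hh$. The equivariant polynomial maps form a free module over the invariants, generated by the gradients of the $t_k$, of degrees $1,4,5,7,8,11$. There is no invariant of degree 3, so $\xi$ is a multiple of the gradient of $t_5$.

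Hence $z\mapsto\zeta$ is the Gauss map of $\I$, and it lies over $\phi$. Its image $\I^\vee$ is $W$-stable, so it is the full inverse image of $\phi(M_2)$. The resultant is irreducible as a polynomial in $(p,q)$ and has weighted degree $4\cdot8=32$. It is not the discriminant, which has degree 72, so its pullback to $\hh$ is reduced. This proves the first assertion.

The Gauss map is an equivariant map of Galois covers with group $W$, lying over the birational map $M_2\to\phi(M_2)$. So it is birational. The normalisation of $\I^\vee$ and the variety of Lemma \ref{four} are now both normal, finite over $\PP(\hh)/W$, and birational over it. Hence they are isomorphic. \ende

So $\I$ is uniformised both by the ball and by the domain of type IV. This is a four-dimensional counterpart of the relation between the Segre cubic and its dual, the Igusa quartic \cite{HW}.

\end{document}
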